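\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Del}{\operatorname{Del}}
\newcommand{\Vd}{V^{\mathrm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Riemannian Delaunay triangulations from density alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
From dimension three on, the nerve of a Riemannian Voronoi diagram can fail to be a triangulation however dense the sites are. Known guarantees therefore require curvature bounds, separated sites and protection.

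We prove that in dimension three these hypotheses can all be dropped once Delaunay simplices are counted with multiplicity. If every point of a complete Riemannian $3$-manifold is within distance $\eps$ of a generic set of sites, and $\eps$ is less than half the injectivity radius, then every connected component of every Voronoi face is a closed ball. The dual complex is then a triangulation of the manifold, in which distinct simplices may have the same vertices. The constant $1/2$ is optimal. On surfaces the same condition gives a simplicial triangulation.

The result is also optimal with respect to dimension. In dimension three the multiplicities cannot be avoided. In every higher dimension there are arbitrarily dense nets with no Delaunay triangulation, even if simplices may be repeated or discarded. We also prove three-dimensional versions, without protection, for discrete Voronoi diagrams on a coarse canvas and for restricted Voronoi diagrams of submanifolds.
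\end{abstract}

\section{Introduction}

A Riemannian metric is the usual way to prescribe the size and orientation of the elements of an anisotropic mesh. The natural way to build such a mesh is to sample the domain, form the Voronoi diagram for the geodesic distance or for an approximation of it~\cite{LS,BRW}, and take the dual. The basic question is whether the dual is a triangulation as soon as the sample is dense.

Leibon and Letscher~\cite{LL} announced a positive answer in all dimensions. For surfaces it was proved by Leibon~\cite{Leibon} and by Dyer, Zhang and M\"oller~\cite{DZM}, whose criterion involves the convexity radius. Boissonnat, Dyer, Ghosh and Martynchuk~\cite{BDGM} showed that the answer is negative from dimension three on: at any density a tetrahedron may have two empty circumscribing balls, and the nerve of the Voronoi diagram need not be a manifold. Multiple circumspheres had been found earlier for convex distance functions~\cite{IKLM}, and related failures are known for restricted Delaunay complexes~\cite{CDR,Oudot}.

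The established remedy is \emph{protection}, a quantitative form of genericity. Boissonnat, Dyer and Ghosh~\cite{BDG} obtain it by perturbing a well separated sample whose density is high compared with two-sided curvature bounds. Boissonnat, Rouxel-Labb\'e and Wintraecken~\cite{BRW} approximate the Voronoi diagram on a background triangulation, the canvas, and prove that the discrete and exact nerves agree for protected nets. The metric distortion and the canvas edge length allowed by their theorem both tend to zero with the protection.

We show that in dimension three the Voronoi diagram of a dense generic sample is always a cell complex. The nerve fails only because it records each intersection of cells once, even when that intersection has several components. Taking one simplex for each component gives a triangulation of the manifold. It suffices that the sampling radius be at most half the injectivity radius. There is no assumption on curvature or separation, and the sites are not moved. For surfaces the argument gives a simplicial triangulation under the same condition, and so removes the convexity radius, which can be arbitrarily small compared with the injectivity radius~\cite{Dibble}. We then show that no such theorem holds in dimension four or more. This determines, in every dimension, whether density alone guarantees a Delaunay triangulation.

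Triangulations in which simplices are not determined by their vertices are standard in $3$-manifold topology~\cite{Matveev} and for intrinsic Delaunay triangulations of polyhedral surfaces~\cite{BS}. The complex with one simplex per component is the multinerve of Colin de Verdi\`ere, Ginot and Goaoc~\cite{CGG}, and the property we establish is a componentwise form of the closed ball property of Edelsbrunner and Shah~\cite{ES}. Our conclusions are topological. The simplices are small and embedded, but we do not claim that they are straight or well shaped.

\section{Riemannian geometry}

Unless stated otherwise, $M$ is a connected, complete, smooth Riemannian $n$-manifold without boundary. We write $d$ for the geodesic distance, $d_p=d(p,\cdot)$, and $B(p,r)$ for the open ball.

\subsection{Geodesics}

Let $\iota\in(0,\infty]$ be the injectivity radius of $M$, and let $S_p$ be the unit sphere of $T_pM$. We use three facts.
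\begin{enumerate}[label=(G\arabic*)]
\item A geodesic of length less than $\iota$ is the unique shortest path between its endpoints.
\item On $B(p,\iota)\setminus\{p\}$ the function $d_p$ is smooth. Its gradient $u_p(x)$ is the unit tangent at $x$ of the shortest geodesic from $p$ to $x$. The initial direction $\pi_p(x)\in S_p$ of this geodesic defines a submersion $\pi_p$, the \emph{radial projection}, and $\ker d\pi_p$ is spanned by $u_p$.
\item If two or three distinct points $p$ are at the same distance, less than $\iota$, from $x$, then the vectors $u_p(x)$ are affinely independent.
\end{enumerate}
The first two are standard. For the third, the vectors are distinct because $p=\exp_x(-d_p(x)u_p(x))$, and a line meets a sphere in at most two points.

\subsection{Samples and nets}

Let $\cP\subset M$ be a locally finite set of \emph{sites}. It is an \emph{$\eps$-sample} if $d(x,\cP)<\eps$ for every $x\in M$. It is an \emph{$(\eps,\mu)$-net} if, in addition, distinct sites are at distance at least $\mu$.

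An $\eps$-sample with $\eps\le\iota$ is \emph{generic} if, at every point $x$ with four or more nearest sites $p$, the vectors $u_p(x)$ are affinely independent. This condition carries no quantitative margin.

\section{Riemannian Delaunay triangulations}

The \emph{Voronoi cell} of a site $p$ is $V(p)=\{x: d_p(x)\le d_q(x)\text{ for all }q\in\cP\}$. A nonempty set $\sigma\subset\cP$ has the \emph{Voronoi face} $V(\sigma)=\bigcap_{p\in\sigma}V(p)$. We write $V(pq)$ for $V(\{p,q\})$, and so on. The \emph{Delaunay complex} $\Del(\cP)$ is the nerve, formed by the sets $\sigma$ with $V(\sigma)\neq\emptyset$. These are the sets of sites that lie on the boundary of an empty ball.

\begin{lemma}\label{lem:generic}
Let $M$ be compact and $\eps\le\iota$. Almost every $\eps$-sample with a given number of sites is generic. If $\cP'$ is a sufficiently small perturbation of any finite set $\cP$, then $\Del(\cP')\subset\Del(\cP)$, corresponding sites being identified.
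\end{lemma}

The proof is in Appendix~\ref{app:generic}.

\subsection{Triangulations}

A \emph{triangulation} of $M$ is a locally finite regular cell decomposition in which every closed cell, with its faces, is isomorphic to a simplex. Each $k$-simplex is thus embedded and has $k+1$ distinct vertices. The triangulation is \emph{simplicial} if distinct simplices have distinct vertex sets. The barycentric subdivision of any triangulation is simplicial.

\begin{definition}\label{def:delaunay}
A \emph{Delaunay triangulation} of an $\eps$-sample $\cP$ is a triangulation of $M$ with vertex set $\cP$ such that every simplex has its vertex set in $\Del(\cP)$ and lies in the $\eps$-neighborhood of that set.
\end{definition}

\subsection{The dual with multiplicities}

We treat exact and approximate diagrams together. A \emph{diagram} is a locally finite cover of $M$ by compact sets $V(p)$, $p\in\cP$, with faces $V(\sigma)$ defined as above. It is \emph{simple} if the following holds at every point $x$. If $V(p_0),\dots,V(p_k)$ are the cells containing $x$, then $k\le n$, and there is a topological chart $(y_1,\dots,y_n)$ centered at $x$ in which
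\[
V(p_i)=\{y_i\le y_j\text{ for }0\le j\le k\},\qquad\text{where }y_0=0 .
\]
A nonempty face $V(\sigma)$ of a simple diagram is a compact manifold of dimension $n+1-|\sigma|$. Its boundary consists of its points that lie in a further cell.

A simple diagram is \emph{cellular} if every $V(p)$ is a closed ball with $p$ in its interior, and every connected component of every face is a closed ball.

\begin{lemma}\label{lem:dual}
For a cellular diagram there is a triangulation of $M$ with vertex set $\cP$ that has exactly one simplex with vertex set $\sigma$ for each component of $V(\sigma)$. This simplex lies in $\bigcup_{p\in\sigma}V(p)$.
\end{lemma}

We call this triangulation the \emph{dual} of the diagram. The nerve is obtained from it by identifying simplices that have the same vertices. The proof is the classical dual block construction, recalled in Appendix~\ref{app:dual}.

\section{Discrete Riemannian structures}\label{sec:discrete}

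Let $g$ be a complete continuous Riemannian metric on $\R^3$, with distance $d$. Following~\cite{BRW}, a \emph{canvas} is a locally finite triangulation of $\R^3$ by straight tetrahedra. Suppose that an approximation $\tilde d(p,v)$ of $d(p,v)$ is given for each site $p$ and each canvas vertex $v$.

In~\cite{BRW} a canvas vertex retains only the name of its nearest site. We retain the distances as well.

\begin{definition}
Let $F_p$ be the function that is affine on each canvas simplex and equals $\tilde d(p,v)^2$ at each canvas vertex $v$. The \emph{interpolated Voronoi diagram} has the cells
\[
\Vd(p)=\{x: F_p(x)\le F_q(x)\text{ for all }q\in\cP\}.
\]
\end{definition}

The values $\tilde d$ are \emph{generic} if, whenever cells $\Vd(p_0),\dots,\Vd(p_k)$ meet in the relative interior of a canvas simplex $\kappa$, the functions $F_{p_i}-F_{p_0}$, $1\le i\le k$, have linearly independent differentials on $\kappa$. For given $\kappa$ and given sites, this fails only on a null set of values.

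The \emph{width} of a tetrahedron, for a Euclidean norm, is the least distance between two parallel planes that enclose it.

\section{Duality without protection}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $M$ have dimension $n\in\{2,3\}$, and let $\cP$ be a generic $\eps$-sample with $\eps\le\iota/2$. Then the Voronoi diagram of $\cP$ is cellular, and its dual is a Delaunay triangulation of $\cP$. If $n=2$, the dual is simplicial and coincides with $\Del(\cP)$.
\end{theorem}

\begin{corollary}\label{cor:all}
On a closed Riemannian manifold of dimension two or three, every $\eps$-sample with $\eps\le\iota/2$ has a Delaunay triangulation. In dimension two it can be chosen simplicial.
\end{corollary}

The constant $1/2$ is optimal in both statements. On the unit sphere $S^n$, where $\iota=\pi$, take two antipodal sites if $n=2$, and three equally spaced sites on a great circle if $n=3$. They form a generic $\eps$-sample whenever $\pi/2<\eps\le\pi$, and they are too few to span an $n$-simplex.

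The next theorem shows that the conclusions cannot be improved in dimension three or extended to higher dimensions, however dense the sample.

\begin{theorem}\label{thm:obstruction}
For every $n\ge3$ there are a constant $c>0$, a smooth metric on the torus $\R^n/\Z^n$, arbitrarily $C^\infty$-close to the flat one, and $(\eps_k,c\eps_k)$-nets $\cP_k$ with $\eps_k\to0$, such that:
\begin{enumerate}[label=(\roman*)]
\item if $n=3$, no $\cP_k$ has a simplicial Delaunay triangulation;
\item if $n\ge4$, no $\cP_k$ has a Delaunay triangulation.
\end{enumerate}
The same holds for all sufficiently small perturbations of $\cP_k$, so the nets can be chosen generic.
\end{theorem}

The theorem of~\cite{BDGM} concerns the full complex $\Del(\cP)$. Theorem~\ref{thm:obstruction} also excludes discarding simplices and, for $n\ge4$, repeating them.

In the discrete setting we obtain a condition that involves no protection, and allows a canvas about as coarse as the sample.

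\begin{theorem}\label{thm:discrete}
In the setting of Section~\ref{sec:discrete}, let $\cP$ be an $(\eps,\mu)$-net with $\mu\le\eps$, let the values $\tilde d$ be generic, and let every canvas tetrahedron have $d$-diameter at most $\eps/2$. Let $\psi\ge1$ and $w>0$ be such that, for each site $p$ and the Euclidean norm $\norm{\cdot}_p$ defined by $g(p)$:
\begin{enumerate}[label=(\arabic*)]
\item the canvas tetrahedra meeting $B(p,4\eps)$ have width at least $w$ for $\norm{\cdot}_p$;
\item $\psi^{-1}d(x,y)\le\norm{x-y}_p\le\psi\, d(x,y)$ for all $x,y$ in the closure of $B(p,5\eps)$;
\item $\psi^{-1}d(p,v)\le\tilde d(p,v)\le\psi\, d(p,v)$ for all canvas vertices $v$.
\end{enumerate}
If
\[
\psi-1\le\frac{\mu^2w}{100\,\eps^3},
\]
then the interpolated Voronoi diagram is cellular, and its dual is a triangulation with vertex set $\cP$. The number of tetrahedra at each site is bounded in terms of $\eps/\mu$ and $\eps/w$.
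\end{theorem}

Theorem~\ref{thm:main} and its corollary are proved in Section~\ref{sec:exact}, Theorem~\ref{thm:discrete} in Section~\ref{sec:canvas}, and Theorem~\ref{thm:obstruction} in Section~\ref{sec:obstruction}.

\section{The exact Voronoi diagram}\label{sec:exact}

We assume the hypotheses of Theorem~\ref{thm:main}. The diagram is simple. Indeed, if $p_0,\dots,p_k$ are the nearest sites of a point, then by (G3) and genericity the functions $d_{p_i}-d_{p_0}$ are part of a smooth chart there.

For distinct sites $p,q,r$, define the truncated \emph{bisector} and \emph{trisector}
\[
B_{pq}=\{d_p=d_q<\eps\},\qquad T_{pqr}=\{d_p=d_q=d_r<\eps\}.
\]
They contain $V(pq)$ and $V(pqr)$. By (G3), $B_{pq}$ is a smooth hypersurface with normal $u_p-u_q$, and $T_{pqr}$ is a regular zero set of $d_r-d_p$ in $B_{pq}$.

In dimension three, a face component that is not a ball will force a trisector to contain a circle. We exclude circles by comparing their radial projections from the three sites.

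\subsection{Cells}

\begin{lemma}\label{lem:ray}
Let $\gamma$ be a unit speed geodesic starting at $p$, let $q\ne p$, and let $0\le s<t<\eps$. If $d_q(\gamma(t))\ge t$, then $d_q(\gamma(s))>s$. In particular, if $d_q(\gamma(t_0))=t_0<\eps$, then $d_q(\gamma(t))-t$ has the sign of $t_0-t$ on $[0,\eps)$.
\end{lemma}

\begin{proof}
Suppose $d_q(\gamma(s))\le s$. Then $t\le d_q(\gamma(t))\le d_q(\gamma(s))+t-s\le t$. So a shortest path from $q$ to $\gamma(s)$, followed by $\gamma|_{[s,t]}$, is a shortest path of length $t$. It is a geodesic that agrees with $\gamma$ on $[s,t]$, hence it starts at $p$. This contradicts $q\neq p$.
\end{proof}

The cell $V(p)$ is a compact subset of $B(p,\eps)$. By Lemma~\ref{lem:ray} it has the form
\[
V(p)=\{\exp_p(t\theta):\theta\in S_p,\ 0\le t\le\rho(\theta)\},\qquad 0<\rho<\eps,
\]
and the points with $t<\rho(\theta)$ have $p$ as their only nearest site. Such points are interior to $V(p)$, so $\rho$ is lower semicontinuous. It is upper semicontinuous because $V(p)$ is closed. Hence $V(p)$ is a closed ball with $p$ in its interior.

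\subsection{Bisectors}

\begin{lemma}\label{lem:bisector}
Suppose $B_{pq}\neq\emptyset$.
\begin{enumerate}[label=(\roman*)]
\item The projection $\pi_p$ maps $B_{pq}$ diffeomorphically onto an open subset of $S_p$ that contains no pair of antipodal points.
\item $B_{pq}$ is homeomorphic to $\R^{n-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The restriction of $\pi_p$ is injective by Lemma~\ref{lem:ray}. It is a local diffeomorphism because $\langle u_p-u_q,u_p\rangle>0$, so that $u_p$ is transverse to $B_{pq}$.

Suppose that $x=\exp_p(t\theta)$ and $x'=\exp_p(-t'\theta)$ lie in $B_{pq}$, with $0<t,t'<\eps$. The geodesic from $x$ to $x'$ through $p$ has length $t+t'<\iota$. There is a path of the same length from $x$ to $x'$ that reaches $q$ at time $t$. By (G1) the two paths coincide, so $q=p$, a contradiction.

(ii) At a critical point of $d_p$ on $B_{pq}$, the vector $u_p$ is parallel to $u_p-u_q$, so $u_q=-u_p$. The point is then the midpoint of a geodesic from $p$ to $q$ of length less than $2\eps\le\iota$. By (G1) there is at most one critical point.

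The sets $B_{pq}\cap\{d_p\le s\}$, for $s<\eps$, are compact. Thus $d_p$ attains a minimum on each component, and $B_{pq}$ is connected with a single critical point. The downward gradient flow carries any compact subset into a coordinate ball about that point, so $B_{pq}$ is simply connected. By (i) it is a proper open subset of $S^1$ or $S^2$. It is therefore an open arc or an open disc.
\end{proof}

\subsection{Trisectors}

\begin{lemma}\label{lem:trisector}
If $n=3$, no component of $T_{pqr}$ is a circle. If $n=2$, then $T_{pqr}$ has at most one point.
\end{lemma}

\begin{proof}
Suppose that $C\subset T_{pqr}$ is a circle if $n=3$, or a pair of points if $n=2$. By Lemma~\ref{lem:bisector}(ii), $C$ bounds closed $(n-1)$-discs
\[
D_{pq}\subset B_{pq},\qquad D_{pr}\subset B_{pr},\qquad D_{qr}\subset B_{qr}.
\]
Fix $x\in C$. Near $x$, the disc $D_{pq}$ occupies one side of the regular zero set of $d_r-d_p$ in $B_{pq}$. So $d_r-d_p=d_r-d_q$ has a constant sign $s_{pq}\in\{\pm1\}$ at the interior points of $D_{pq}$ close to $x$. Define $s_{pr}$ and $s_{qr}$ in the same way. We show that $s_{pq}=-s_{pr}$.

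The set $\pi_p(C)$ divides $S_p$ into two closed discs, and each of $\pi_p(D_{pq})$ and $\pi_p(D_{pr})$ is one of them. Both projections contain $\pi_p(x)$. By Lemma~\ref{lem:bisector}(i), neither contains $-\pi_p(x)$. They do not cover $S_p$, so they are the same disc.

Choose $\theta$ in the interior of this disc and close to $\pi_p(x)$. The geodesic from $p$ in direction $\theta$ meets the interior of $D_{pq}$ at a time $t_q$ and the interior of $D_{pr}$ at a time $t_r$, both at points close to $x$. By Lemma~\ref{lem:ray}, $s_{pq}$ is the sign of $t_r-t_q$, and $s_{pr}$ is the sign of $t_q-t_r$. Hence $s_{pq}=-s_{pr}$.

Projecting from $q$ and from $r$ gives likewise $s_{pq}=-s_{qr}$ and $s_{pr}=-s_{qr}$. Three signs cannot be pairwise opposite.
\end{proof}

\subsection{Faces}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We know that the diagram is simple and that its cells are balls.

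Let $n=3$. The faces of four sites are finite sets. A face $V(pqr)$ is a compact $1$-manifold contained in $T_{pqr}$, so its components are arcs by Lemma~\ref{lem:trisector}.

Let $A$ be a component of $V(pq)$. It is a compact connected surface in the plane $B_{pq}$. If it is not a disc, then $B_{pq}\setminus A$ has a relatively compact component $H$. A point $y\in H$ close enough to $A$ is not in $V(pq)$, so $d_r(y)<d_p(y)$ for some site $r$. Let $U$ be the component of $B_{pq}\cap\{d_r<d_p\}$ containing $y$. It misses $A$, hence $U\subset H$. The frontier of $U$ in $B_{pq}$ is therefore a nonempty compact subset of $T_{pqr}$. It is also open in $T_{pqr}$, since $\{d_r<d_p\}$ is locally one side of that curve. So $T_{pqr}$ has a compact component, contrary to Lemma~\ref{lem:trisector}. Thus $A$ is a disc.

Let $n=2$. By Lemma~\ref{lem:trisector}, $V(pqr)$ has at most one point. Moreover, each function $d_r-d_p$ has at most one zero on the line $B_{pq}$, and changes sign there. So $V(pq)$ is an intersection of intervals, and is a single arc if it is not empty.

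In both cases the diagram is cellular. Since $V(p)\subset B(p,\eps)$, Lemma~\ref{lem:dual} provides a Delaunay triangulation. For $n=2$ all faces are connected, so it is simplicial and equals $\Del(\cP)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
By compactness there is $\eps'<\eps$ such that $\cP$ and its small perturbations are $\eps'$-samples. By Lemma~\ref{lem:generic}, there is an arbitrarily small generic perturbation $\cP'$ with $\Del(\cP')\subset\Del(\cP)$. Apply Theorem~\ref{thm:main} to $\cP'$ and $\eps'$. Then move $\cP'$ back to $\cP$ by a homeomorphism of $M$ that displaces points by less than $(\eps-\eps')/2$.
\end{proof}

\section{The discrete Voronoi diagram}\label{sec:canvas}

The functions $F_p$ are not distances, so we replace the geodesic arguments by a criterion in a chart. We verify it first for perturbed Euclidean distances, and then reduce an arbitrary metric field to that case.

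\subsection{A criterion in a chart}

\begin{lemma}\label{lem:criterion}
Let $V(p)$ be a cell of a simple diagram on a $3$-manifold. Suppose that a chart identifies a neighborhood of $V(p)$ with a closed ball $K\subset\R^3$ centered at $p=0$, with $V(p)$ in the interior of $K$. Let $Q$ be a finite set of other sites that includes all those whose cells meet $V(p)$. Let $h_q:\R^3\to\R$, for $q\in Q$, be continuous functions with
\[
V(p)=\{x\in K: h_q(x)\le0\text{ for all }q\in Q\},\qquad V(pq)=V(p)\cap\{h_q=0\}.
\]
Assume that there are nonzero vectors $e_q$ such that:
\begin{enumerate}[label=(\alph*)]
\item $h_q(0)<0$, and $h_q(y)\ge0$ implies $h_q(sy)>0$ whenever $s>1$ and $sy\in K$;
\item on each line directed by $e_q$, the function $h_q$ is an increasing bijection onto $\R$;
\item if $V(pqr)\ne\emptyset$, then $e_q$ and $e_r$ are linearly independent, and $(h_q,h_r)$ is injective on each plane parallel to both.
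\end{enumerate}
Then $V(p)$ is a closed ball with $p$ in its interior, and all components of the faces $V(\sigma)$ with $p\in\sigma$ are closed balls.
\end{lemma}

\begin{proof}
Condition (a) plays the role of Lemma~\ref{lem:ray}. As in Section~\ref{sec:exact}, it shows that $V(p)$ is star-shaped with a positive continuous radial function.

A circle in $V(pqr)$ would have two distinct points on one plane parallel to $e_q$ and $e_r$. This is excluded by (c), so the components of $V(pqr)$ are arcs.

By (b), the set $Z=\{h_q=0\}$ is a continuous graph over a plane. Let $A\subset Z$ be a component of $V(pq)$. If $A$ is not a disc, then $Z\setminus A$ has a bounded component $H$. Take a frontier point $x\in A$ of $H$, and $y\in H$ very close to $x$. Then $y\in K\setminus V(pq)$, so $h_r(y)>0$ for some $r\in Q$. By continuity $h_r(x)=0$, so (c) applies to $q$ and $r$.

The plane through $y$ parallel to $e_q$ and $e_r$ meets $Z$ in a continuous graph over a line. On this curve $h_r$ is injective, hence strictly monotone. Following the curve from $y$ in the direction of increasing $h_r$, we go to infinity within $Z\cap\{h_r>0\}\subset Z\setminus A$. This contradicts the boundedness of $H$.
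\end{proof}

\subsection{Perturbed Euclidean distances}

\begin{lemma}\label{lem:perturbed}
Consider finitely many sites in Euclidean $\R^3$ at mutual distances at least $\mu$, among them $p=0$. Let $K$ be the closed ball of radius $R\ge\mu$ about $p$. Let $f_q(x)=|x-q|^2+E_q(x)$, where $|E_q|\le\delta$ and $E_q$ is $L$-Lipschitz, and suppose that
\begin{equation}\label{eq:margin}
\mu^2>2\delta+2LR .
\end{equation}
Then $h_q=f_p-f_q$ and $e_q=q$ satisfy (a) and (b). They satisfy the conclusion of (c) whenever $f_p=f_q=f_r$ at some point within distance $R$ of each of $p,q,r$.
\end{lemma}

\begin{proof}
We have $h_q(x)=2\langle x,q\rangle-|q|^2+E_p(x)-E_q(x)$. Hence $h_q(0)<0$. If $y\in K$ and $h_q(y)\ge0$, then $2\langle y,q\rangle\ge\mu^2-2\delta$, and for $s>1$
\[
h_q(sy)-h_q(y)\ge(s-1)(\mu^2-2\delta-2LR)>0 .
\]
This is (a). In direction $q$, the slope of $h_q$ is at least $2\mu-2L>0$, which gives (b).

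Let $x$ be a point as in the statement. Let $b$ be a vertex of largest angle in the triangle $pqr$, and let $a$ be either of the other vertices. From $f_a(x)=f_b(x)$ we get
\[
\langle x-b,a-b\rangle\ge\tfrac12(\mu^2-2\delta)>LR .
\]
The same inequality holds for every point $a$ of the edge opposite $b$. As $|x-b|\le R$, this edge is at distance greater than $L$ from $b$. That distance is the smallest altitude of the triangle. So the triangle is nondegenerate, and its extent in every direction of its plane exceeds $L$.

Suppose that $(h_q,h_r)$ takes the same value at $y$ and $y+\xi$, with $\xi\neq0$ parallel to the triangle. Then $f_a(y+\xi)-f_a(y)$ is the same for all $a\in\{p,q,r\}$. This gives $|\langle a-a',\xi\rangle|\le L|\xi|$ for any two vertices $a,a'$, a contradiction.
\end{proof}

\subsection{Arbitrary metric field}

\begin{proof}[Proof of Theorem~\ref{thm:discrete}]
Scale so that $\eps=1$. A tetrahedron containing a site shows that $w\le\psi/2$. Hence $\psi-1\le\psi/200$, so $\psi<1.006$ and $w<0.503$.

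\emph{Simplicity.} Let $x\in\Vd(q)$, and let $q_0$ be a site with $d(x,q_0)<1$. At the vertices of a tetrahedron containing $x$ we have $\tilde d(q_0,\cdot)\le3\psi/2$ and $\tilde d(q,\cdot)\ge(d(x,q)-1/2)/\psi$. Therefore
\begin{equation}\label{eq:crude}
d(x,q)\le\tfrac12+\tfrac32\psi^2<2.02 .
\end{equation}
So the cells are compact and form a locally finite cover.

Let $x$ lie in the relative interior of the canvas simplex $\kappa$, and in exactly the cells of $p_0,\dots,p_k$. Choose affine coordinates $(a,z)$ centered at $x$ in which $\kappa$ spans $\{z=0\}$. Near $x$, the map $(F_{p_i}-F_{p_0})_{1\le i\le k}$ has the form $\Lambda a+G(z)$, with $\Lambda$ linear and $G$ continuous. By genericity $\Lambda$ is onto. The components of the map are thus part of a topological chart, and the diagram is simple.

\emph{Localization.} Fix a site $p$, take it as the origin, and write $|\cdot|$ for $\norm{\cdot}_p$. By (2), points with $d(p,x)=5$ have $|x|>4$, so the ball $\{|x|\le4\}$ lies in $B(p,5)$.

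If $x=\sum\lambda_iv_i$ in a canvas tetrahedron, then for every $q$
\[
\sum\lambda_i|v_i-q|^2=|x-q|^2+\beta(x),\qquad\text{where }\beta(x)=\sum\lambda_i|v_i-x|^2 .
\]
When $q$ and the tetrahedron lie in $B(p,5)$, we have $\beta(x)<0.26$, and $\tilde d(q,v_i)^2$ is within a factor $\psi^4$ of $|v_i-q|^2$.

Let $|x|\le2.1$ and $x\in\Vd(q)$. By \eqref{eq:crude} these estimates apply to $q$ and to $q_0$. Since $|x-q_0|\le\psi$, the inequality $F_q(x)\le F_{q_0}(x)$ yields
\begin{equation}\label{eq:fine}
|x-q|^2\le\psi^{10}+0.26\,(\psi^8-1)<1.08 .
\end{equation}
Put $R=1.1$, let $K_q$ be the closed ball of radius $R$ about $q$, and let $K=K_p$. By \eqref{eq:crude} and \eqref{eq:fine}, $\Vd(p)$ lies in the interior of $K$. Also, a point of $K\cap\Vd(q)$ lies in $K_q$, so only sites with $|q|\le2R$ matter on $K$.

\emph{Reduction to Lemma~\ref{lem:perturbed}.} Let $|q|\le2R$. On $K_q$, the function
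\[
E_q(x)=F_q(x)-\beta(x)-|x-q|^2
\]
is the piecewise affine interpolant of the errors $\tilde d(q,v)^2-|v-q|^2$. The vertices involved satisfy $|v-q|<1.603$, so these errors have absolute value at most
\[
1.603^2\,(\psi^4-1)\le11(\psi-1)\le\delta:=0.11\,\mu^2w<0.056\,\mu^2 .
\]
As $K_q\subset B(p,4)$, the tetrahedra involved have width at least $w$. So $E_q$ is $L$-Lipschitz on $K_q$ with $L=2\delta/w=0.22\,\mu^2$. Extend $E_q$ to $\R^3$ by composing with the nearest point projection onto $K_q$. This preserves both bounds, and \eqref{eq:margin} holds because $2\delta+2LR<0.6\,\mu^2$.

Set $f_q=|x-q|^2+E_q$, and let $x\in K$. If $x\notin K_q$, then
\[
f_q(x)>R^2-\delta>\psi^2+\delta\ge f_{q_0}(x).
\]
So the minimum of the $f_q(x)$, like that of the $F_q(x)$, is attained only by sites with $x\in K_q$. For these sites $f_q(x)=F_q(x)-\beta(x)$. The two families therefore define the same diagram on $K$. Lemmas~\ref{lem:perturbed} and~\ref{lem:criterion} apply, and the diagram is cellular.

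\emph{Size.} By genericity, a point lying in four cells is interior to a canvas tetrahedron, and is determined by that tetrahedron and the four sites. A tetrahedron of width at least $w$ has volume at least a constant times $w^3$, so $O(w^{-3})$ tetrahedra meet $K$. There are $O(\mu^{-3})$ sites with $|q|\le2R$. This bounds the number of dual tetrahedra at $p$.
\end{proof}

\section{The obstruction in higher dimensions}\label{sec:obstruction}

We now prove Theorem~\ref{thm:obstruction}. As in~\cite{BDGM}, we perturb the metric near a configuration that is almost flat and almost cospherical. Our perturbation lets one site $v$ enter the circumscribing ball of a Delaunay simplex $\sigma$, and creates no new simplex outside $\sigma\cup\{v\}$. For $n\ge4$, a Delaunay triangulation would then need a second vertex labeled $v$.

\subsection{The sites}

Let $m=\max(2,n-2)$, and view $\R^m$ as a subspace of $\R^n$. On its unit sphere choose distinct points $a_0,\dots,a_n,v$, any $m+1$ of which are affinely independent. If $n=3$, label them so that $a_0$ and $a_1$ are the neighbors of $v$ on the circle. Put $\sigma=\{a_0,\dots,a_n\}$. Let $\cP^0$ consist of $\sigma\cup\{v\}$ and a maximal $1$-separated subset of $\{3\le|x|\le100\}$.

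\begin{lemma}\label{lem:sites}
There are arbitrarily small perturbations $\cP$ of $\cP^0$, in general position, whose Euclidean Delaunay triangulation $\cD$ contains $\sigma$ and has the following property.
\begin{enumerate}
\item[$(*)$] No simplex of $\cD$ consists of $v$ and $n-1$ vertices of $\sigma$, except possibly $va_0a_1$ when $n=3$.
\end{enumerate}
\end{lemma}

\begin{proof}
First move $v$ radially outward by a small amount. If $n\ge4$, the points equidistant from $n-1=m+1$ of the $a_i$ form the orthogonal complement of $\R^m$. They are strictly farther from $v$ than from the $a_i$. If $n=3$ and $\{i,j\}\ne\{0,1\}$, some other $a_l$ lies on the same side of the line $a_ia_j$ as $v$. It is strictly inside the circle through $v,a_i,a_j$, and hence inside every sphere through these points. So the Delaunay complex satisfies $(*)$.

This property survives sufficiently small perturbations, by the argument of Lemma~\ref{lem:generic}, since the cell of $v$ is bounded. Move the $a_i$ by a much smaller amount along the unit sphere of $\R^n$, making them affinely independent. The closed unit ball now contains no site other than the vertices of the nondegenerate simplex $\sigma$. A final, still smaller perturbation achieves general position and keeps $\sigma$ Delaunay.
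\end{proof}

Let $\cK$ be the abstract complex obtained from $\cD$ by removing $\sigma$ and adding the simplices
\[
\sigma_i=(\sigma\cup\{v\})\setminus\{a_i\},\qquad 0\le i\le n,
\]
with their faces. We call the $\sigma_i$ \emph{new}, and the other $n$-simplices of $\cK$ \emph{old}.

\subsection{The metric}

The Euclidean cell of $v$ in $\cP^0$ is a convex polytope with $v/2$ in its interior. The ray from $v$ through $v/2$ leaves it at the origin. Fix a closed ball $W$ about $v/2$, interior to this polytope, and so small that every ray from $v$ meeting $W$ leaves the polytope in $\{|x|<1/2\}$. Fix a smooth $\varphi:\R^n\to[0,1]$, supported in $W$, with $\varphi(v/2)>0$. Let $g_0$ be the Euclidean metric, and put $g_s=(1-s\varphi)^2g_0$.

\begin{lemma}\label{lem:metric}
For every sufficiently small $s>0$ there are sets $\cP$ as in Lemma~\ref{lem:sites}, arbitrarily close to $\cP^0$, whose Delaunay complex for $g_s$ is contained in $\cK$.
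\end{lemma}

\begin{proof}
Here $d$ and $V$ refer to $g_s$. For $s$ small and $\cP$ close to $\cP^0$, three things hold.
\begin{itemize}
\item Every point of $W$ has $v$ as its only nearest site.
\item Every point with $|x|<1/2$ has all its nearest sites in $\sigma\cup\{v\}$.
\item If $x$ lies in $V(v)$ and in another cell, and a shortest path from $v$ to $x$ meets $W$, then $|x|<1/2$.
\end{itemize}
The first two follow by continuity. If the third failed along a sequence $(s,\cP)\to(0,\cP^0)$, a limit of the shortest paths would be a segment contradicting the choice of $W$.

Let $x\in V(\tau)$ with $|\tau|\ge2$. For $q\in\tau\setminus\{v\}$, a shortest path from $q$ to $x$ lies in $V(q)$, so it misses $W$. Since $g_s\le g_0$,
\begin{equation}\label{eq:euclid}
|x-q|=d(x,q)\le d(x,q')\le|x-q'|\qquad\text{for all sites }q'.
\end{equation}
If $v\notin\tau$, this shows that $\tau\in\cD$. The same holds if $v\in\tau$ and a shortest path from $v$ to $x$ misses $W$. In the remaining case $|x|<1/2$, so $\tau\subset\sigma\cup\{v\}$.

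It remains to arrange that $V(\sigma)=\emptyset$. By \eqref{eq:euclid}, the only possible point of $V(\sigma)$ is the Euclidean circumcenter $o$ of $\sigma$, and it would satisfy $d(o,v)\ge|o-a_0|$. Fix $s>0$. For the unperturbed site $v$ we have $d(0,v)<1$. In the construction of Lemma~\ref{lem:sites}, we can take $v$ arbitrarily close to that position, $o$ arbitrarily close to $0$, and $|o-a_0|$ arbitrarily close to $1$. Then $d(o,v)<|o-a_0|$.
\end{proof}

Choose disjoint Euclidean balls of radii $200\lambda_k$ in $\R^n/\Z^n$, with $\lambda_k\le10^{-3}$ and $\lambda_k\to0$. In the $k$-th ball place a copy of the metric $g_{s_k}$, scaled by $\lambda_k$. Take $s_k\le 1/100$ tending to zero so fast that the resulting metric on the torus is smooth and as close to the flat one as desired.

Let $\cP_k$ consist of the scaled copy of a set given by Lemma~\ref{lem:metric}, together with further sites outside the concentric ball of radius $100\lambda_k$. These are chosen maximally, at Euclidean distance at least $\lambda_k$ from each other and from the copy. Then $\cP_k$ is an $(\eps_k,c\eps_k)$-net with $\eps_k=5\lambda_k$ and $c>0$ independent of $k$. Empty balls have radius less than $5\lambda_k$. So every simplex of $\Del(\cP_k)$ with a vertex within $30\lambda_k$ of the center of the copy belongs to $\cK$.

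\subsection{The fundamental cycle}

\begin{proof}[Proof of Theorem~\ref{thm:obstruction}]
Suppose that $\cT$ is a Delaunay triangulation of $\cP_k$. Let $z$ be the sum modulo $2$ of the vertex sets of its $n$-simplices. This is an $n$-cycle of $\Del(\cP_k)$.

Map each simplex of $\cT$, compatibly with its faces, to the small straight simplex with the same vertices. This self-map of the torus moves points by less than $20\lambda_k$, so it is homotopic to the identity. Hence almost every point of the torus lies in the straight realization of some simplex of $z$.

Let $U$ be the open Euclidean ball of radius $10\lambda_k$ about the center of the copy. Simplices of $z$ whose straight realizations meet $U$ belong to $\cK$. By $(*)$, the facet $\sigma_i\cap\sigma_j$ lies in no $n$-simplex of $\cK$ other than $\sigma_i$ and $\sigma_j$, except possibly when $n=3$ and $\{i,j\}=\{2,3\}$. As $\partial z=0$, all new simplices have the same coefficient $\alpha\in\Z/2$ in $z$.

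Consider the cycle $z'=z+\alpha\,\partial(\sigma\cup\{v\})$. Its simplices that meet $U$ belong to $\cD$, and $\sigma$ has coefficient $\alpha$ in it. Any two $n$-simplices of $\cD$ meeting $U$ are connected through facets meeting $U$, and each such facet lies in exactly two of them. So they all have coefficient $\alpha$ in $z'$. If $\alpha=0$, then no simplex of $z$ meets $U$, which is impossible. Thus $\alpha=1$. The vertex sets of the $n$-simplices of $\cT$ at $v$ are therefore exactly the $n$-simplices of $\cK$ containing $v$, both old and new.

The open star of $v$ in $\cT$ is a connected $n$-manifold, so it stays connected when the $(n-2)$-skeleton is removed. Hence some simplex of $\cT$ with an old vertex set and some simplex with a new one share a facet containing $v$. The vertex set of this facet is a simplex of $\cD$ consisting of $v$ and $n-1$ vertices of $\sigma$.

For $n\ge4$ this contradicts $(*)$. For $n=3$ the facet is $va_0a_1$. It lies in two old tetrahedra and in two new ones, and all four occur in $\cT$. Each triangle of $\cT$ lies in only two tetrahedra. So $\cT$ has at least two triangles with these vertices, and is not simplicial.

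Finally, a small perturbation of $\cP_k$ can only shrink its Delaunay complex. The same proof applies, with the straight simplices taken at the unperturbed sites.
\end{proof}

\section{Extensions of the main result}

\textbf{Adaptive sampling.}
The proof of Theorem~\ref{thm:main} is local. Suppose that each site $p$ has a number $\eps_p$ such that $V(p)\subset B(p,\eps_p)$ and the injectivity radius is at least $2\eps_p$ at every point of $B(p,3\eps_p)$. To treat the faces of $V(p)$, run Section~\ref{sec:exact} with $\eps=\eps_p$. The other sites that occur lie in $B(p,2\eps_p)$, and their truncated bisectors lie in $B(p,3\eps_p)$, so (G1)--(G3) hold wherever they are used. For generic sites the diagram is again cellular.

\medskip\noindent
\textbf{Submanifolds.}
Let $M\subset\R^N$ be a closed smooth submanifold. The \emph{restricted Voronoi diagram} of $\cP\subset M$ is the trace on $M$ of the Euclidean diagram. For densely sampled surfaces in $\R^3$ its nerve is homeomorphic to $M$, by Amenta and Bern~\cite{AB}; see~\cite{Shewchuk,Khoury} for recent bounds. For $3$-manifolds this is false~\cite{CDR,Oudot}, and multiplicities again restore it. Call $\cP$ generic if, at each $x\in M$ with four or more nearest sites, their orthogonal projections to $T_xM$ are affinely independent.

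\begin{theorem}\label{thm:restricted}
Let $M\subset\R^N$ be a closed smooth $3$-manifold of reach $\varrho$. Let $\cP\subset M$ be a generic $\eps$-sample for the Euclidean distance, with $\eps\le\varrho/6$. Then the restricted Voronoi diagram is cellular, and its dual is a triangulation of $M$ with vertex set $\cP$.
\end{theorem}

The proof is in Appendix~\ref{app:restricted}.

\section{Computational remarks}

In dimension three the dual is determined by the Voronoi vertices and edges. One takes a tetrahedron for each Voronoi vertex, and glues two tetrahedra along a triangle for each Voronoi edge, matching the sites. The only change from the usual procedure is that simplices are not merged when their vertex sets agree. If a simplicial complex is needed, one barycentric subdivision provides it. For the interpolated diagram, the Voronoi vertices and edges are found by solving linear equations in each canvas tetrahedron.

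In Theorem~\ref{thm:discrete} the tolerated error is proportional to $w$, so a coarse canvas is an advantage. Distances can be computed on any finer mesh and then read at the vertices of the canvas. That theorem bounds the size of the dual. For the exact diagram of a closed manifold the number of tetrahedra is finite, but Theorem~\ref{thm:main} gives no bound for it in terms of the number of sites.

\appendix

\section{The dual triangulation (Proof of Lemma~\ref{lem:dual})}\label{app:dual}

Call the components of the faces \emph{pieces}. Their interiors partition $M$. The boundary of a piece of $V(\sigma)$ is a union of pieces of faces $V(\tau)$ with $\tau\supsetneq\sigma$. Since all pieces are closed balls, they form a locally finite regular cell complex.

Such a complex has a barycentric subdivision, with one vertex interior to each piece and one simplex for each chain of pieces (see~\cite{Bjorner}). We choose $p$ as the vertex interior to $V(p)$. For a piece $A$ of $V(\sigma)$, let $A^*$ be the union of the simplices of the chains $A_0\subset\dots\subset A_j$ with $A\subset A_0$.

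An interior point of $A$ lies only in the cells of $\sigma$. So the pieces containing $A$ are exactly one component of $V(\tau)$ for each nonempty $\tau\subset\sigma$, and inclusions are reversed under this correspondence. Thus $A^*$ is a barycentrically subdivided simplex with vertex set $\sigma$. Its faces are the sets $B^*$ with $B\supset A$, and it lies in $\bigcup_{p\in\sigma}V(p)$. The open simplex of a chain is interior to $A^*$ exactly when $A$ is the smallest element of the chain. So the sets $A^*$ form the required triangulation. \qed

\section{Genericity (Proof of Lemma~\ref{lem:generic})}\label{app:generic}

Fix $k\ge3$, and consider the map
\[
(x,p_0,\dots,p_k)\longmapsto\bigl(d(x,p_i)-d(x,p_0)\bigr)_{1\le i\le k}\in\R^k
\]
on the open set where $0<d(x,p_i)<\iota$ for all $i$. It is a smooth submersion, because for $i\ge1$ moving $p_i$ toward $x$ changes only the $i$-th component, at unit rate. By the parametric transversality theorem, for almost every $(p_0,\dots,p_k)$ the origin is a regular value of the map in $x$ alone. Regularity at a zero $x$ means that the $u_{p_i}(x)$ are affinely independent. There are finitely many subsets of the sites, so the first assertion follows.

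If $V(\sigma)=\emptyset$, then $\max_{p\in\sigma}d_p-\min_{q\in\cP}d_q$ has a positive minimum on $M$. It stays positive when the sites move by less than half of that minimum. This proves the second assertion. \qed

\section{Restricted Voronoi diagrams (Proof of Theorem~\ref{thm:restricted})}\label{app:restricted}

We use two known estimates for $x,y\in M$. The component of $y-x$ normal to $T_xM$ has length at most $|y-x|^2/2\varrho$~\cite{Federer}. The angle $\vartheta$ between $T_xM$ and $T_yM$ satisfies $\sin(\vartheta/2)\le|y-x|/2\varrho$~\cite{BLW}. By the second, the normal components of a unit vector at $x$ and at $y$ differ in length by at most $|y-x|/\varrho$.

Fix a site $p=0$, and write $e=e^\top+e^\perp$ for the splitting along $T_pM$ and its complement. We verify the hypotheses of Lemma~\ref{lem:criterion}.

\emph{The chart.} A unit vector $e$ along a chord or a tangent of $M\cap\{|x|<2\eps\}$ has $|e^\perp|\le4\eps/\varrho\le2/3$, so $|e^\perp|<|e^\top|$. This part of $M$ is therefore the graph of a smooth $1$-Lipschitz map $\phi$ over an open subset of $T_pM$. Let $K\subset T_pM$ be the closed ball of radius $\eps$. Points of the graph over $K$ have norm at most $\sqrt2\,\eps<2\eps$. So the domain of $\phi$ meets $K$ in a set that is both open and closed in $K$, and hence contains $K$. Extend $\phi|_K$ to a $1$-Lipschitz map on $T_pM$ by nearest point projection onto $K$, and put $X(y)=y+\phi(y)$.

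The cell of $p$ projects into the interior of $K$, and the nearest sites of points of $X(K)$ have norm less than $3\eps$. For the sites $q$ with $0<|q|<3\eps$, set
\[
h_q(y)=2\langle X(y),q\rangle-|q|^2,\qquad e_q=q^\top .
\]
For any vector $e$ and any $t>0$,
\begin{equation}\label{eq:monotone}
\langle X(y+te^\top)-X(y),e\rangle\ge t\,|e^\top|\,\bigl(|e^\top|-|e^\perp|\bigr).
\end{equation}

\emph{Conditions (a) and (b).} We have $|q^\perp|\le|q|^2/2\varrho\le|q|/4$, so \eqref{eq:monotone} gives (b). Clearly $h_q(0)<0$. If $y\in K$ and $h_q(y)\ge0$, then $2\langle y,q^\top\rangle\ge|q|^2-2\eps|q^\perp|$. For $s>1$ it follows that
\[
h_q(sy)-h_q(y)\ge(s-1)\bigl(|q|^2-4\eps|q^\perp|\bigr)\ge(s-1)\,|q|^2\,(1-2\eps/\varrho)>0 .
\]

\emph{Condition (c).} If $V(pqr)\neq\emptyset$, the three sites lie on a sphere of radius less than $\eps$. So they form a nondegenerate triangle of circumradius less than $\eps$. We need the triangle normal lemma (see~\cite{KS}), whose proof we recall.

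Let $b$ be a vertex of largest angle $\omega\ge\pi/3$, and let $a,a'$ be the edge vectors from $b$. Let $\nu$ be the projection onto their span of a unit normal to $M$ at $b$. Then $|\langle\varrho\nu,a\rangle|\le|a|^2/2$, and likewise for $a'$. So $\varrho\nu$ lies in the parallelogram whose vertices are the circumcenters of the triangles $(0,\pm a,\pm a')$. These vertices have norms $|a\mp a'|/(2\sin\omega)$. Now $|a-a'|/(2\sin\omega)<\eps$, and $|a+a'|\le\sqrt3\,|a-a'|$ because $\omega\ge\pi/3$. Hence $|\nu|\le\sqrt3\,\eps/\varrho$.

A unit vector $e$ parallel to the triangle thus has normal component at most $\sqrt3\,\eps/\varrho$ at $b$. Since $|b|<2\eps$, it satisfies
\[
|e^\perp|\le(\sqrt3+2)\,\eps/\varrho<1/\sqrt2,
\]
that is, $|e^\perp|<|e^\top|$. In particular $e_q$ and $e_r$ are linearly independent. Two distinct points of a plane parallel to both differ by $e^\top$ for some nonzero $e=\alpha q+\alpha' r$. By \eqref{eq:monotone}, the function $\alpha h_q+\alpha' h_r$ takes different values at them. This is (c).

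\emph{Simplicity.} Letting $t\to0$ in \eqref{eq:monotone} shows that $dh_q\neq0$ on $V(pq)$, and that $dh_q$ and $dh_r$ are independent on $V(pqr)$. Genericity covers the points with four or more nearest sites. So the diagram is simple, and Lemmas~\ref{lem:criterion} and~\ref{lem:dual} complete the proof. \qed

\end{document}
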